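\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dL}{\,d\mathcal{L}^2}
\newcommand{\dH}{\,d\mathcal{H}^1}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[A short proof of a scaling law in helimagnetism]{Microstructure and
vortices in a four-well energy from helimagnetism: a short proof of the
scaling law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ginster determined the scaling of the infimum of three singularly perturbed
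four-well energies whose admissible fields satisfy an incompatible boundary
condition and may carry quantized vortices. We give a short, self-contained
proof of this theorem in the whole parameter range. The logarithmic cost of
the vortices is obtained without a ball construction, by applying Stokes'
theorem on the cells of a grid and discarding the small values of the field.
Only axis-parallel segments are used, so one argument covers all three
energies. The competitors for the upper bound are given by explicit formulas.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the energy
\begin{equation}\label{eq:intro}
\int_{(0,1)^2} W(\beta)\dL+\sigma|D\beta|((0,1)^2),
\qquad W(\beta)=(1-\beta_1^2)^2+(1-\beta_2^2)^2,
\end{equation}
and two variants with a quadratic regularization, one of them anisotropic.
They are continuum models for the frustrated $J_1$-$J_3$ spin system, see
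\cite{CS,CFO,GKZ}. The field $\beta:(0,1)^2\to\R^2$ is kept away from the
wells of $W$ by the boundary condition $\beta_2(0,\cdot)=1-2\theta$. Its curl
is a sum of vortices of strength $\pm\sigma$ and core size $\eps$.

For gradient fields, Ginster and Zwicknagl \cite{GZ} showed that the optimal
scaling is attained either by a constant field or by a pattern that branches
towards the boundary. Ginster, Koser and Zwicknagl \cite{GKZ} found that a row
of vortices can be cheaper in the discrete model, much like misfit
dislocations at an interface \cite{AGZ}. For the continuum energies with
vortices, Ginster \cite{G} then proved that the infimum is comparable to
\begin{equation}\label{eq:s}
s(\sigma,\eps,\theta):=\min\left\{\theta^2,\
\sigma\left(\frac{|\log\sigma|}{|\log\theta|}+1\right),\
\theta\frac{\sigma^3}{\eps^2}+\theta\sigma\log\frac{\sigma}{\eps\theta}\right\}.
\end{equation}
Our aim is a simpler proof of this theorem.

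The proof in \cite{G} is the only one we are aware of. It obtains the term
$\theta\sigma|\log\theta|$ in the lower bound by adapting the ball
construction of Jerrard \cite{Je} and Sandier \cite{Sa} to four wells. This
needs an estimate on annuli, a localization near the boundary, and trace
estimates, carried out separately for two of the energies, which let the balls
cross the boundary. The estimate on annuli uses the full derivative of $\beta$,
so the anisotropic energy also needs an elliptic estimate and a higher-order
reflection. The rest of the lower bound is proved in three separate parameter
regimes, and the branching construction is quoted from \cite{GZ}.

We use none of these tools. The ball construction is replaced by an inequality
for a single rectangle (Lemma \ref{lem:cell}), which is summed over a grid. The
three regimes are covered by one averaged inequality, and the three energies
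are treated together. Only textbook facts on mollification, traces and slicing
are taken for granted.

Several ideas come from earlier work. Lemmas \ref{lem:stokes}, \ref{lem:pure}
and \ref{lem:core} are versions of elementary lemmas in \cite[Sections 3 and
5.1]{G}, and are proved again here. The use of geometrically shrinking strips
in Proposition \ref{prop:few} is due to \cite{GZ}, and to \cite{G} in the
presence of vortices. The patterns in the upper bound are those of \cite{GZ}
and \cite{G}. Only their realization differs, and for branching it is McShane's
extension formula \cite{McS}. Averaging over translated grids is a standard
device in Ginzburg--Landau theory, see \cite{ABO}. The distribution of vortex
energy over the magnitudes of the gradient also underlies the weak-type
estimates of \cite{ST,VV}, which rely on ball constructions. A lower bound of
the form $\theta|\log\theta|$ for grain boundaries is proved in \cite{LL}. The
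main contribution of this note is the truncation argument in Lemma
\ref{lem:cell} and Proposition \ref{prop:log}.

\subsection{Heuristic explanation of the logarithm}

Let $g$ be the difference between $\beta$ and the nearest well. If the energy
is small, the boundary condition forces $g$ to have total circulation of order
$\theta$. Cut the domain into squares whose side $r$ is a multiple of $\sigma$.
Around a typical square the circulation of $g$ lies in $\sigma\Z$. Values
$|g|\ll\sigma/r$ cannot produce a nonzero element of $\sigma\Z$, so they may be
discarded. Summing over the squares and averaging over the position of the grid
suggests
\[
\theta\sigma\lesssim\frac{\sigma}{r}\int_{\{|g|\gtrsim\sigma/r\}}|g|\dL
\qquad\text{for }\sigma\le r\lesssim\frac\sigma\theta .
\]
There are about $|\log\theta|$ dyadic values of $r$ in this range. At each
point the right-hand sides form a geometric series, so their sum is at most
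$C\int|g|^2\dL$. It is therefore unnecessary to assign disjoint regions to
different scales, which is the task of the ball construction.

\subsection{Outline}

Section \ref{sec:main} contains the definitions and the theorem, and Section
\ref{sec:prelim} two elementary lemmas. The competitors are constructed in
Section \ref{sec:upper}. The lower bound is the subject of Section
\ref{sec:lower}.

\section{The mathematical setting and main result}\label{sec:main}

Put $\Omega=(0,1)^2$ and $\curl\beta=\partial_1\beta_2-\partial_2\beta_1$. Fix
$\rho\in C_c^\infty(B_{1/4}(0);[0,\infty))$ with integral one and write
$\rho_t=t^{-2}\rho(\cdot/t)$. We consider fields $\beta\in L^4(\Omega;\R^2)$
with
\begin{equation}\label{eq:adm}
\beta_2(0,\cdot)=1-2\theta\qquad\text{and}\qquad
\curl\beta=\mu:=\sigma\sum_{i=1}^n\gamma_i\,\rho_\eps(\cdot-p_i),
\end{equation}
where $n\ge0$, $\gamma_i\in\{\pm1\}$, and the balls $B_\eps(p_i)$ are pairwise
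disjoint subsets of $\Omega$. Such a field belongs to
$\mathcal A^{(1)}_{\sigma,\theta,\eps}$ if $\beta\in BV(\Omega;\R^2)$, to
$\mathcal A^{(2)}_{\sigma,\theta,\eps}$ if $\beta\in W^{1,2}(\Omega;\R^2)$, and
to $\mathcal A^{(a)}_{\sigma,\theta,\eps}$ if
$\partial_1\beta_1,\partial_2\beta_2\in L^2(\Omega)$. The boundary value is the
$BV$ trace, the Sobolev trace, or the tangential trace of an $L^2$ field with
curl in $L^2$, respectively. In each case Green's formula gives
\begin{equation}\label{eq:green}
\int_\Omega\beta_1\partial_2\varphi-\beta_2\partial_1\varphi\dL
=\int_\Omega\mu\varphi\dL+(1-2\theta)\int_0^1\varphi(0,y)\,dy
\end{equation}
for all $\varphi\in C_c^\infty((-1,1)\times(0,1))$. With $W$ as in
\eqref{eq:intro}, the energies on the three classes are
\begin{align*}
E^{(1)}_{\sigma,\theta,\eps}(\beta)&=\int_\Omega W(\beta)\dL+\sigma|D\beta|(\Omega),\\
E^{(2)}_{\sigma,\theta,\eps}(\beta)&=\int_\Omega W(\beta)+\sigma^2|D\beta|^2\dL,\\
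E^{(a)}_{\sigma,\theta,\eps}(\beta)&=\int_\Omega W(\beta)
+\sigma^2(\partial_1\beta_1)^2+\sigma^2(\partial_2\beta_2)^2\dL .
\end{align*}

\begin{theorem}[Ginster \cite{G}]\label{thm:main}
Let $s$ be given by \eqref{eq:s}. There are constants $C\ge c>0$ such that
\[
c\,s(\sigma,\eps,\theta)\le
\inf_{\beta\in\mathcal A^{(\kappa)}_{\sigma,\theta,\eps}}
E^{(\kappa)}_{\sigma,\theta,\eps}(\beta)\le C\,s(\sigma,\eps,\theta)
\]
whenever $\sigma>\sqrt2\pi\eps>0$, $\theta\in(0,1/2]$ and $\kappa\in\{1,2,a\}$.
\end{theorem}

\begin{proof}
Combine Propositions \ref{prop:upper} and \ref{prop:lower}.
\end{proof}

\subsection{Notation}

The assumptions of Theorem \ref{thm:main} are in force from now on. In
particular $\sigma>4\eps$. The letters $c,C$ stand for positive constants that
depend at most on $\rho$. Points are written $z=(x,y)$, and $\tau$ is the
counterclockwise unit tangent to the boundary of a rectangle.

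In Sections \ref{sec:prelim} and \ref{sec:lower} we fix $\kappa$ and
$\beta\in\mathcal A^{(\kappa)}_{\sigma,\theta,\eps}$, with $\mu$, $n$, $p_i$ as
in \eqref{eq:adm}. We write $E$ for the energy of $\beta$ and $E(B)$ for its
energy in an open set $B\subseteq\Omega$. With the convention $\sgn0=1$, let
\[
\chi:=(\sgn\beta_1,\sgn\beta_2),\qquad g:=\beta-\chi .
\]
Since $\big||t|-1\big|\le|t^2-1|$, we have
\begin{equation}\label{eq:g}
\int_\Omega|g|^2\dL\le\int_\Omega W(\beta)\dL\le E .
\end{equation}
On the left edge $\{0\}\times(0,1)$ we set $\beta_2=1-2\theta$, $\chi_2=1$ and
$g_2=-2\theta$.

A \emph{segment} is a set $S=I\times\{y\}$ or $S=\{x\}\times I$ contained in
$\Omega$, where $I$ is an open interval. Let $v=\beta_1(\cdot,y)$ in the first
case and $v=\beta_2(x,\cdot)$ in the second. We call $S$ \emph{pure} if
$\sgn v$ is a.e.\ constant on $I$, and we define
\[
e(S):=\int_I(1-v^2)^2\,dt+
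\begin{cases}
\sigma|Dv|(I)&\text{if }\kappa=1,\\
\sigma^2\int_I|v'|^2\,dt&\text{if }\kappa\in\{2,a\}.
\end{cases}
\]
For a set made up of finitely many segments, $e$ denotes the sum over these
segments. We recall the slicing theorem \cite[Section 3.11]{AFP}. If a partial
derivative of an integrable function is a finite measure (or lies in $L^2$),
then almost all slices in that direction are in $BV$ (or in $W^{1,2}$). Their
total variations (or Dirichlet integrals) integrate to the total variation (or
the squared $L^2$ norm) of that partial derivative. Thus $e$ is defined on
almost every line, and for open intervals $I,J\subseteq(0,1)$,
\begin{equation}\label{eq:slice}
\int_Je(I\times\{y\})\,dy\le E(I\times J),\qquad
\int_Ie(\{x\}\times J)\,dx\le E(I\times J).
\end{equation}

\section{Preliminaries}\label{sec:prelim}

The first lemma is Stokes' theorem for rectangles that may touch the left edge.

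\begin{lemma}\label{lem:stokes}
There is a null set $Z\subset(0,1)$ such that
\[
\int_{\partial R}\beta\cdot\tau\dH=\int_R\mu\dL
\]
for every rectangle $R=(x_1,x_2)\times(y_1,y_2)$ with $x_1\in[0,1)\setminus Z$
and $x_2,y_1,y_2\in(0,1)\setminus Z$.
\end{lemma}

\begin{proof}
Extend $\beta$ by $(0,1-2\theta)$ and $\mu$ by $0$ to $(-1,1)\times(0,1)$. By
\eqref{eq:green}, the identity $\curl\beta=\mu$ persists. By Fubini's theorem,
a sequence of mollifications of $\beta$ converges to $\beta$ in $L^1_{loc}$ on
almost every horizontal and vertical line. Pass to the limit in the classical
Stokes theorem on $R$, or on $(-\frac12,x_2)\times(y_1,y_2)$ if $x_1=0$.
\end{proof}

We enlarge $Z$ by the coordinates of the lines on which $e$ is undefined, and
call the rectangles in Lemma \ref{lem:stokes} \emph{regular}. The second lemma
is the only further place where the form of the regularization matters.

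\begin{lemma}\label{lem:pure}
If a segment $S$ is not pure, then
$e(S)\ge\frac12\min\{\sigma,\mathcal H^1(S)\}$.
\end{lemma}

\begin{proof}
If $|v|\le\frac12$ a.e., then $e(S)\ge\frac9{16}\mathcal H^1(S)$. Otherwise,
since $\sgn v$ is not constant, the interval
$[\operatorname{ess\,inf}v,\operatorname{ess\,sup}v]$ contains $[0,\frac12]$ or
$[-\frac12,0]$. For $\kappa=1$ this gives $|Dv|(I)\ge\frac12$. For
$\kappa\in\{2,a\}$ it gives, as in \cite{MM},
\[
e(S)\ge2\sigma\int_I|1-v^2||v'|\,dt\ge2\sigma\int_0^{1/2}(1-t^2)\,dt
\ge\frac\sigma2.\qedhere
\]
\end{proof}

\section{Upper bound}\label{sec:upper}

Each of the three terms in \eqref{eq:s} is matched by one competitor.

\begin{proposition}\label{prop:upper}
There is a field $\beta\in C^\infty(\overline\Omega;\R^2)$ satisfying
\eqref{eq:adm} such that
\[
\mathcal E(\beta):=\int_\Omega W(\beta)+\sigma|D\beta|+\sigma^2|D\beta|^2\dL
\le C\,s(\sigma,\eps,\theta).
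\]
In particular, the upper bound in Theorem \ref{thm:main} holds for every
$\kappa$.
\end{proposition}

\begin{proof}
\textit{Step 1: The constant field.} The field $\beta=(1,1-2\theta)$ has
$\mathcal E(\beta)\le16\theta^2$. If $\sigma\ge\theta$, then $s=\theta^2$ and
we are done. So let $\sigma<\theta$.

\smallskip
\textit{Step 2: Branching.} Let $N$ be the least integer with
$\theta^N\le\sigma$. Then $1\le N\le|\log\sigma|/|\log\theta|+1$. Let $\phi$ be
the $1$-periodic function with $\phi(t)=2\min\{\theta t,(1-\theta)(1-t)\}$ on
$[0,1]$. Put $x_k=2\theta^{k+1}$ and
\[
f_k(y)=(1-2\theta)y+\theta^k\phi(\theta^{-k}y)\quad(0\le k<N),
\qquad f_N(y)=(1-2\theta)y .
\]
For $k<N$ we have $f_k'=\pm1$ a.e. Since $0\le\phi\le2\theta(1-\theta)$, we
also have $|f_k-f_{k+1}|\le x_k-x_{k+1}$, and hence $|f_j-f_k|\le|x_j-x_k|$ for
all $j,k$. Define on $\R^2$ the piecewise affine function
\[
u(x,y)=\max_{0\le k\le N}\big(f_k(y)-|x-x_k|\big).
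\]
If $x_k$ lies between $x$ and $x_j$, the $k$th term is at least as large as the
$j$th. So only the nearest node on each side of $x$ matters. Consequently
$\nabla u\in[-1,1]^2$, $\nabla u=(1,1-2\theta)$ for $x<x_N$, and
$W(\nabla u)=0$ for $x>x_{N-1}$. As $x_{N-1}\le2\sigma$, it follows that
$\int_\Omega W(\nabla u)\dL\le C\sigma$.

Let $\Omega'=(-1,2)^2$. In $\Omega'\cap\{x_{k+1}\le x\le x_k\}$ the gradient of
$u$ can jump only on
\begin{itemize}
\item the two vertical lines bounding this strip,
\item the $1$-Lipschitz graph $x=\frac12(x_k+x_{k+1}+f_{k+1}(y)-f_k(y))$, where
the two relevant terms agree,
\item at most $C\theta^{-k-1}$ horizontal segments of length at most
$2\theta^{k+1}$, at the kinks of $f_k$ and $f_{k+1}$.
\end{itemize}
These sets have total length at most $C$. In $\Omega'\cap\{x>x_0\}$ the
gradient jumps only at the kinks of $f_0$. Therefore
$|D\nabla u|(\Omega')\le CN$.

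Now let $\beta(x,y)=(\nabla u*\rho_\sigma)(x-\sigma,y)$. This field satisfies
\eqref{eq:adm} with $n=0$ and takes values in $[-1,1]^2$. As $\beta(z)$ is an
average of $\nabla u$ over $B_{2\sigma}(z)$ and $2\sigma<1$, the usual
estimates for convolutions give
\[
|D\beta|\le\frac C\sigma,\qquad\int_\Omega|D\beta|\dL\le CN,\qquad
\int_\Omega|\beta-\nabla u|\dL\le C\sigma N .
\]
Since $W$ is Lipschitz on $[-1,1]^2$, we conclude that
$\mathcal E(\beta)\le C\sigma N$.

\smallskip
\textit{Step 3: A row of vortices.} Let $h=\sigma/(2\theta)$, so that
$4\eps<h<\frac12$. Let $y_0$ be the midpoint of a longest arc between $0$ and
$1$ in $\R/h\Z$, and put $p_k=(h,y_0+kh)$ for $k\in\Z$. Then $0$ and $1$ have
distance at least $h/4>\eps$ from $y_0+h\Z$. So the balls $B_\eps(p_k)$ are
disjoint, and each lies inside or outside $\Omega$.

We first create vortices of size $h$. Let $m(x,y)=\sum_{k\in\Z}\rho(x-1,y-k)$,
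$\bar m(x)=\int_0^1m(x,y)\,dy$ and
\[
V(x,y)=\left(\int_0^y\big(\bar m(x)-m(x,t)\big)\,dt,\
-\int_x^\infty\bar m(t)\,dt\right).
\]
This field is smooth and $1$-periodic in $y$, and $\curl V=m$. It equals
$(0,-1)$ for $x\le\frac34$ and vanishes for $x\ge\frac54$.

Next we shrink the vortices to size $\eps$. With $z^\perp=(-y,x)$, let
\[
G(z)=\int_\eps^hz^\perp\rho_t(z)\,\frac{dt}t .
\]
From $\curl(z^\perp\rho_t)=\operatorname{div}(z\rho_t)=-t\,\partial_t\rho_t$ we
get $\curl G=\rho_\eps-\rho_h$. The integrand $z^\perp\rho_t(z)/t$ vanishes
unless $t>4|z|$. It is bounded by $Ct^{-2}$, and its gradient by $Ct^{-3}$.
Hence $G$ vanishes outside $B_{h/4}(0)$, and $|G|\le C(\eps+|z|)^{-1}$,
$|DG|\le C(\eps+|z|)^{-2}$. Since $2\theta h=\sigma$, the field
\[
\beta(z)=(1,1)+2\theta\,V\Big(\frac xh,\frac{y-y_0}h\Big)
+\sigma\sum_{k\in\Z}G(z-p_k)
\]
has $\curl\beta=\sigma\sum_k\rho_\eps(\cdot-p_k)$ and satisfies \eqref{eq:adm}.

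For $x\ge2h$ we have $\beta=(1,1)$. For $0<x<2h$ the function
$\ell(z)=\eps+\min_k|z-p_k|$ is at most $2h$, and therefore
$|\beta-(1,1)|\le C\sigma/\ell$ and $|D\beta|\le C\sigma/\ell^2$. So the
integrand of $\mathcal E$ is at most $C(\sigma^2/\ell^2+\sigma^4/\ell^4)$
there. At most $C/h$ of the points $p_k$ are nearest to some point of $\Omega$.
Polar coordinates around them yield
\[
\mathcal E(\beta)\le\frac Ch\int_\eps^{2h}
\Big(\frac{\sigma^2}{t^2}+\frac{\sigma^4}{t^4}\Big)t\,dt
\le C\Big(\theta\sigma\log\frac\sigma{\eps\theta}
+\theta\frac{\sigma^3}{\eps^2}\Big).\qedhere
\]
\end{proof}

\section{Lower bound}\label{sec:lower}

We return to an arbitrary field
$\beta\in\mathcal A^{(\kappa)}_{\sigma,\theta,\eps}$ with energy $E$ and $n$
vortices.

\subsection{Energy estimates for vortices and grid cells}

The energy in the cores controls the number of vortices.

\begin{lemma}\label{lem:core}
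We have $n\sigma^4/\eps^2\le CE$.
\end{lemma}

\begin{proof}
For a.e.\ $t\in(\eps/4,\eps/2)$ the square $Q_t=p_i+(-t,t)^2$ is regular. It
contains $B_{\eps/4}(p_i)$, lies in $B_\eps(p_i)$, and has perimeter between
$2\eps$ and $4\eps$. By Lemma \ref{lem:stokes} the circulation of $\beta$
around it is $\pm\sigma$. By Jensen's inequality and $\sigma>\sqrt2\pi\eps$,
the mean of $(\beta\cdot\tau)^2-1$ over $\partial Q_t$ is at least
\[
\frac{\sigma^2}{16\eps^2}-1\ge c_0\frac{\sigma^2}{\eps^2},
\qquad c_0:=\frac1{16}-\frac1{2\pi^2}>0 .
\]
As $W(\beta)\ge((\beta\cdot\tau)^2-1)^2$, a second use of Jensen's inequality
gives $\int_{\partial Q_t}W(\beta)\dH\ge2c_0^2\sigma^4/\eps^3$. Integrate in
$t$ and sum over $i$.
\end{proof}

The next lemma replaces the ball construction. It says that small values of $g$
can be ignored in the circulation around a suitable rectangle. For $\lambda>0$
put
\[
F_\lambda:=2|g|\,\mathbf 1_{\{|g|>\lambda\}}+\frac\sigma\eps\,\mathbf 1_U,
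\qquad U:=\bigcup_{i=1}^nB_\eps(p_i).
\]

\begin{lemma}\label{lem:cell}
Let $r$ be a positive integer multiple of $\sigma$ such that
$\lambda:=\sigma/(48r)\ge2\theta$. Let $Q$ be a regular rectangle of height $r$
and width $w\in[r,2r)$, where $\dist(2w,\sigma\Z)$ is either zero or at least
$\sigma/4$. Then
\[
\left|\int_{\partial Q}g\cdot\tau\dH\right|
\le\int_{\partial Q\cap\Omega}F_\lambda\dH+e(\partial Q\cap\Omega).
\]
\end{lemma}

\begin{proof}
Let $\nu=\int_{\partial Q}g\cdot\tau\dH$ and
$T=\int_{\partial Q\cap\Omega}|g|\mathbf 1_{\{|g|>\lambda\}}\dH$. We may assume
$\nu\ne0$. The perimeter of $Q$ is at most $6r$, and
$|g\cdot\tau|=2\theta\le\lambda$ on the left edge of $\Omega$. Hence
\begin{equation}\label{eq:trunc}
|\nu|\le T+6r\lambda=T+\frac\sigma8 .
\end{equation}
It therefore suffices to show that one of the three numbers
$e(\partial Q\cap\Omega)$, $\frac\sigma\eps\mathcal H^1(\partial Q\cap U)$ and
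$T$ is at least $\sigma/8$. Note that every side of $Q$ has length at least
$\sigma>2\eps$.

If a side of $Q$ in $\Omega$ is not pure, then
$e(\partial Q\cap\Omega)\ge\sigma/2$ by Lemma \ref{lem:pure}.

If a side of $Q$ meets some $B_{\eps/4}(p_i)$, then it crosses the annulus
$B_\eps(p_i)\setminus B_{\eps/4}(p_i)$. So
$\frac\sigma\eps\mathcal H^1(\partial Q\cap U)\ge3\sigma/4$.

In the remaining case $\int_Q\mu\dL\in\sigma\Z$, and on each side
$\chi\cdot\tau$ is a constant $\pm1$. The vertical sides contribute $0$ or
$\pm2r\in\sigma\Z$ to the circulation of $\chi$, and the horizontal sides
contribute $0$ or $\pm2w$. By Lemma \ref{lem:stokes},
\[
\nu=\int_Q\mu\dL-\int_{\partial Q}\chi\cdot\tau\dH\in\sigma\Z+\{0,\pm2w\}.
\]
Since $\nu\neq0$, the assumption on $w$ gives $|\nu|\ge\sigma/4$. Then
$T\ge\sigma/8$ by \eqref{eq:trunc}.
\end{proof}

\subsection{The lower bound for the three energies}

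We first show that a field with few vortices obeys the same bound as a
gradient.

\begin{proposition}\label{prop:few}
If $n\sigma\le\theta/8$, then
$E\ge c\min\big\{\theta^2,\sigma\big(\frac{|\log\sigma|}{|\log\theta|}+1\big)\big\}$.
\end{proposition}

\begin{proof}
\textit{Step 1: One strip.} For $0<h\le\frac14$ let $b=\theta h/2$ and
$\Sigma_h=(b,4h)\times(0,1)$. We claim that
\begin{equation}\label{eq:strip}
E\le\frac{\theta^2h}{48^2}\qquad\Longrightarrow\qquad
E(\Sigma_h)\ge\frac\sigma{24}.
\end{equation}
For a.e.\ $(X,Y)\in(3h,4h)\times(0,\frac12)$ the rectangle
$R=(0,X)\times(Y,Y+h)$ is regular, and Lemma \ref{lem:stokes} reads
\begin{equation}\label{eq:balance}
\int_{\partial R}\chi\cdot\tau\dH+2\theta h
=\int_R\mu\dL-\int_{\partial R\cap\Omega}g\cdot\tau\dH .
\end{equation}
The set $\partial R\cap\Sigma_h$ consists of three segments, each of length at
least $h$. Suppose that all three are pure. Together with the left side of $R$,
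they contribute a number
\[
\zeta\in\{0,-2h\}+\{0,\pm2(X-b)\}
\]
to the circulation of $\chi$. Since $X-b\ge2h$, either $\zeta=0$ or
$|\zeta|\ge2h$. In both cases $|\zeta+2\theta h|\ge2\theta h$, because
$\theta\le\frac12$. The rest of $\partial R$ has length $2b=\theta h$. So the
left-hand side of \eqref{eq:balance} has modulus at least $\theta h$. If
instead one of the segments is not pure, Lemma \ref{lem:pure} applies. In
either case,
\[
1\le\frac{2\,e(\partial R\cap\Sigma_h)}{\min\{\sigma,h\}}
+\frac1{\theta h}\int_R|\mu|\dL
+\frac1{\theta h}\int_{\partial R\cap\Omega}|g|\dH .
\]

We take the mean over $(X,Y)\in(3h,4h)\times(0,\frac12)$. A given height lies
in $(Y,Y+h)$ for at most a fraction $2h$ of the values of $Y$. So
$\int_R|\mu|\dL$ has mean at most $2hn\sigma$. By \eqref{eq:slice}, the value
of $e$ on each of the three segments has mean at most $2E(\Sigma_h)$. In the
same way, the integral of $|g|$ over each of the three sides has mean at most
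$2\int_{(0,4h)\times(0,1)}|g|\dL$, which is at most $4\sqrt{hE}$ by
\eqref{eq:g}. Thus
\[
1\le\frac{12\,E(\Sigma_h)}{\min\{\sigma,h\}}+\frac{2n\sigma}\theta
+\frac{12}\theta\sqrt{\frac Eh}.
\]
Under the hypothesis of \eqref{eq:strip}, each of the last two terms is at most
$\frac14$. Hence $E(\Sigma_h)\ge\frac1{24}\min\{\sigma,h\}$. The minimum must
equal $\sigma$, because $E<h/24$. This proves \eqref{eq:strip}.

\smallskip
\textit{Step 2: Summation over strips.} Let
$h_k=\frac14(\theta/8)^k\ge\frac14\theta^{4k}$ for $k\ge0$. The strips
$\Sigma_{h_k}$ are pairwise disjoint. Given an integer $N\ge1$, either
$E>\theta^2h_{N-1}/48^2$, or \eqref{eq:strip} applies to $h_0,\dots,h_{N-1}$.
Therefore
\[
E\ge c\min\{\theta^{4N-2},N\sigma\}\qquad\text{for all }N\ge1 .
\]
Put $L=|\log\sigma|/|\log\theta|$. If $\sigma>\theta^8$, then $\sigma\ge1$ or
$L<8$, and $N=1$ gives the assertion. Otherwise $L\geq 8$ and we take
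$N=\lfloor L/8\rfloor\ge c(L+1)$. Then
$\theta^{4N-2}\ge\sqrt\sigma\ge c\sigma|\log\sigma|\ge cN\sigma$, so
$E\ge c\sigma(L+1)$.
\end{proof}

The logarithmic term follows by summing Lemma \ref{lem:cell} over grids. No
assumption on the number or the signs of the vortices is needed.

\begin{proposition}\label{prop:log}
If $\sigma\le\theta$, then
$E\ge c\min\big\{\theta^2,\theta\sigma\log\frac1{96\theta}\big\}$.
\end{proposition}

\begin{proof}
We may assume that $96\theta<1$ and $\sqrt E\le\theta/96$.

\smallskip
\textit{Step 1: One grid.} Fix an integer $k\ge0$ with $2^k\le1/(96\theta)$.
Put $r=2^k\sigma$ and $\lambda=\sigma/(48r)=2^{-k}/48$. Then $r\le\frac1{96}$
and $\lambda\ge2\theta$. Choose $H\in[\frac14,\frac12]\cap r\Z$ and let
\[
A=\big\{X\in(\tfrac12,1):\dist(2X,\sigma\Z)\ge\sigma/4\big\}.
\]
The condition on $X$ holds on half of every interval of length $\sigma/2$, so
$|A|\ge\frac18$.

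For $(X,Y)\in A\times(0,\frac12)$ let $\Gamma$ be the part in $\Omega$ of the
lines $x\in X+r\Z$ and $y\in Y+r\Z$. Cut $R=(0,X)\times(Y,Y+H)$ along $\Gamma$,
omitting any vertical line with $x<r$. The resulting cells have height $r$.
Those in the first column have a width $w\in[r,2r)$ with
$2w\in2X+\sigma\Z$, and all others have width $r$. So for a.e.\ $(X,Y)$, Lemma
\ref{lem:cell} applies to every cell. The circulations of $g$ around the cells
add up to
\[
\int_{\partial R}g\cdot\tau\dH=2\theta H+\int_{\partial R\cap\Omega}g\cdot\tau\dH .
\]
Each side belongs to at most two cells, and hence
\begin{equation}\label{eq:grid}
\frac\theta2\le\int_{\partial R\cap\Omega}|g|\dH
+2\int_\Gamma F_\lambda\dH+2e(\Gamma).
\end{equation}

\smallskip
\textit{Step 2: Averaging.} If $I$ is an interval of length $\frac12$, every
real number is congruent modulo $r$ to at most $1/r$ points of $I$. So for
measurable $\psi:(0,1)\to[0,\infty]$,
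\[
\int_I\ \sum_{t'\in(t+r\Z)\cap(0,1)}\psi(t')\,dt\le\frac1r\int_0^1\psi(t)\,dt .
\]
We integrate \eqref{eq:grid} over $A\times(0,\frac12)$, a set of measure at
least $\frac1{16}$, and apply this inequality to the vertical and the
horizontal lines of $\Gamma$. With \eqref{eq:slice} we obtain
\[
\frac\theta{32}\le\frac32\int_\Omega|g|\dL
+\frac2r\left(\int_\Omega F_\lambda\dL+E\right).
\]
By \eqref{eq:g} the first term on the right is at most
$\frac32\sqrt E\le\theta/64$, so it can be absorbed. By Lemma \ref{lem:core},
$\frac\sigma\eps|U|=\pi n\sigma\eps\le n\sigma^4/\eps^2\le CE$. Multiplying by
$\sigma=2^{-k}r$, we arrive at
\begin{equation}\label{eq:scale}
\theta\sigma\le C\,2^{-k}\int_{\{48|g|>2^{-k}\}}|g|\dL+C\,2^{-k}E .
\end{equation}

\smallskip
\textit{Step 3: Summation over scales.} Inequality \eqref{eq:scale} holds for
at least $\log\frac1{96\theta}$ values of $k\ge0$. At each point of $\Omega$,
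the numbers $2^{-k}$ that are smaller than $48|g|$ have sum at most $96|g|$.
Summing over $k$ and using \eqref{eq:g} gives
\[
\theta\sigma\log\frac1{96\theta}\le C\int_\Omega|g|^2\dL+CE\le CE.\qedhere
\]
\end{proof}

It remains to combine the estimates.

\begin{proposition}\label{prop:lower}
For every $\kappa\in\{1,2,a\}$ and
$\beta\in\mathcal A^{(\kappa)}_{\sigma,\theta,\eps}$ we have
$E^{(\kappa)}_{\sigma,\theta,\eps}(\beta)\ge c\,s(\sigma,\eps,\theta)$.
\end{proposition}

\begin{proof}
If $n\sigma\le\theta/8$, apply Proposition \ref{prop:few}. Otherwise Lemma
\ref{lem:core} gives $\theta\sigma^3/\eps^2\le CE$. For $\sigma>\theta$ this
implies $\theta^2\le CE$. For $\sigma\le\theta$, Proposition \ref{prop:log}
shows that $\theta^2\le CE$ or $\theta\sigma\log\frac1{96\theta}\le CE$. In the
latter case, since $\log(96t)\le t^2$ for $t=\sigma/\eps>4$,
\[
\theta\frac{\sigma^3}{\eps^2}+\theta\sigma\log\frac\sigma{\eps\theta}
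\le2\theta\frac{\sigma^3}{\eps^2}+\theta\sigma\log\frac1{96\theta}\le CE.\qedhere
\]
\end{proof}

\begin{remark}
The regularizing term entered the lower bound only through \eqref{eq:slice} and
Lemma \ref{lem:pure}. Hence Theorem \ref{thm:main} also holds, with the same
proof, for the anisotropic energy
$\int_\Omega W(\beta)\dL+\sigma|D_1\beta_1|(\Omega)+\sigma|D_2\beta_2|(\Omega)$,
defined on the fields \eqref{eq:adm} for which $D_1\beta_1$ and $D_2\beta_2$
are finite measures.
\end{remark}

\end{document}
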